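# Rank estimation in a class of irregular transformation models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the linear transformation model when the error density has a jump, or a zero of order $\alpha-1<1$, at the end of its support. If the transformation is known, the regression coefficients are estimated at rate $n^{1/\alpha}$ and the limit experiment is not Gaussian. We show that an unknown transformation makes the problem Gaussian again, at a new rate. The rank likelihood for the ratios of the coefficients is locally asymptotically normal at rate $n^{(6-\alpha)/(4+2\alpha)}$, which is $n^{5/6}$ for a jump. The maximum rank likelihood estimate is asymptotically normal and locally asymptotically minimax among all estimates, and the likelihood ratio statistic has a chi-square limit.

## 1. Introduction

The linear transformation model relates a response $T$ to covariates $Z\in R^d$ through

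$$\Gamma(T)=\beta^TZ+\varepsilon. \tag{1.1}$$

Here $\Gamma$ is an unknown increasing homeomorphism of the line, and $\varepsilon$ is independent of $Z$ with a known density $f$. Extreme value and logistic errors give the proportional hazards and proportional odds models. In this paper the errors are positive, and $f(x)$ is of order $x^{\alpha-1}$ as $x\downarrow0$, with $1\le\alpha<2$. The support of $T$ then depends on $\beta^TZ$, and the Fisher information is infinite. This class contains

(i) exponential, half-normal and half-logistic errors, for which $f$ has a jump ($\alpha=1$);

(ii) gamma errors with shape parameter $\alpha$;

(iii) the gamma frailty family continued to parameter values $-1\le\eta<-1/2$ (Section 3).

Invariance suggests basing inference on the likelihood of the ranks (Pettitt [17], Doksum [7]). For smooth error densities, Bickel and Ritov [3] showed that this likelihood is locally asymptotically normal at rate $\sqrt n$ and retains all the semiparametric information. Their work uses the theory of information loss of Le Cam and Yang [15]. Hoff *et al.* [12] obtained a similar result for Gaussian copulas. For censored data, efficient estimates were constructed by Dabrowska [5, 6] and by Zeng and Lin [24], among others. If $f$ is unknown, the ratios of the coefficients can still be estimated at rate $\sqrt n$ (Han [9], Sherman [20]).

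Irregular errors have been studied mainly with $\Gamma$ known. The rate is then $n^{1/\alpha}$, and the limit experiments are built from Poisson processes. Maximum likelihood is in general inefficient. We refer to Ibragimov and Has'minskii [13], Smith [21], Hirano and Porter [10] and Chernozhukov and Hong [4]. Neumeyer *et al.* [16] consider boundary regression with a parametric transformation. Dabrowska [5, Example 3.2] noticed that the gamma frailty family is irregular for $\eta<-1/2$, and left negative $\eta$ outside her theory. To our knowledge, neither the best rate nor the limit experiment has been found for such errors when $\Gamma$ is unrestricted.

We determine the rate and show that the limit experiment is Gaussian. The ratios of the regression coefficients are estimated with error of order

$$r_n=n^{-(6-\alpha)/(4+2\alpha)}, \tag{1.2}$$

which lies strictly between $n^{-1/\alpha}$ and $n^{-1/2}$. Thus ignorance of the transformation changes the rate of convergence, whereas in regular models it changes only the variance. It also restores the usual properties of likelihood inference.

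The rate has a simple explanation. On an interval of length $\Delta$, the ranks measure increments of $\Gamma(T)$ with a sampling error $\delta=(\Delta/n)^{1/2}$. About $n\Delta\delta^\alpha$ subjects in this interval lie within $\delta$ of the boundary of their support. The boundary is resolved when this number is of order one. There are $1/\Delta$ such intervals, each giving accuracy $\delta$, and so $r_n=\delta\sqrt\Delta$. The exponent $5/6$ also arises in estimating areas under curved boundaries (Baldin and Reiß [1], Reiß and Selk [19]). There the length of the intervals is set by curvature, and here by the noise in the ranks.

The proof first absorbs the singular part of the likelihood in a random change of scale that preserves the ranks. We then compare two independent reconstructions of the latent responses from the ranks. They must cross, so the path switching argument of Karlin and McGregor [14] decouples distant parts of the sample. A second moment calculation, of the kind used for overlaps in spin glasses [22], completes the argument.

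Section 2 states the results, Section 3 gives examples, and Section 4 lists what remains open. Sections 5–8 contain the proofs.

## 2. Main results

### 2.1. The model

We observe $n$ iid pairs $(T_i,Z_i)$ following (1.1), with $d\ge2$ and true coefficient $\beta_0$.

**Condition 2.1.** The density $f$ is log-concave and vanishes for $x\le0$. For $x>0$ it equals $x^{\alpha-1}e^{-u(x)}$, where $1\le\alpha<2$ and $u$ has a bounded continuous second derivative on $[0,\infty)$.

Suppose that $\beta_{01}\ne0$, and put

$$V=\beta_0^TZ,\qquad \xi=\beta_{01}(Z_2,\ldots,Z_d)^T.$$

**Condition 2.2.** The vector $Z$ is bounded, and the following hold.

(i) $V$ has a bounded density $p$ supported by an interval $[v_-,v_+]$. This density is bounded away from zero on compact subintervals of $(v_-,v_+)$.

(ii) The function $m(v)=E[\xi|V=v]$ is Lipschitz on $[v_-,v_+]$.

(iii) The eigenvalues of $\Sigma(v)=\mathrm{cov}[\xi|V=v]$ are bounded away from zero on a nondegenerate compact interval $I_0\subset(v_-,v_+)$.

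Let $Z_{(k)}$ be the covariate of the subject with the $k$-th smallest response. The conditional probability of the observed ranks, given the covariates, is

$$L_n(\beta)=\int_{w_1<\cdots<w_n}\prod_{k=1}^nf(w_k-\beta^TZ_{(k)})\,dw. \tag{2.1}$$

It is positive and does not involve $\Gamma$. By Prékopa's theorem [18], which says that marginals of log-concave functions are log-concave, $\log L_n$ is concave. By a *rank statistic* we mean a function of the ranks and the covariates.

### 2.2. Local behaviour of the rank likelihood

The parameter of interest is the vector of ratios $\vartheta=(\beta_2,\ldots,\beta_d)^T/\beta_1$. For $t\in R$ and $h\in R^{d-1}$, set

$$\beta_n(t,h)=\beta_0+n^{-1/2}t\beta_0+r_n\beta_{01}(0,h^T)^T.$$

The corresponding vector of ratios is $\vartheta_n=\vartheta_0+r_nh/(1+t/\sqrt n)$. Let $P_{t,h}$ be the law of the ranks and covariates under $\beta_n(t,h)$, and put

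$$\ell_n(t,h)=\log L_n(\beta_n(t,h))-\log L_n(\beta_0).$$

**Proposition 2.1.** *Under Conditions 2.1 and 2.2, there exist nonrandom symmetric matrices $\mathcal I_n$ and rank statistics $S_n$ with the following properties, for all bounded sequences $t_n,h_n$.*

(i) *For large $n$, the eigenvalues of $\mathcal I_n$ lie between two positive constants.*

(ii) *Under $P_{t_n,0}$, the vector $\mathcal I_n^{-1/2}S_n$ converges in distribution to a standard normal vector.*

(iii) *Under $P_{t_n,0}$,*

$$\ell_n(t_n,h_n)-\ell_n(t_n,0)=h_n^TS_n-\tfrac12h_n^T\mathcal I_nh_n+o_P(1).$$

*Moreover, $P_{t_n,h_n}$ and $P_{0,0}$ are mutually contiguous.*

The proof is in Section 6, where $S_n$ and $\mathcal I_n$ are defined. Neither depends on $t_n$, so not knowing the length of $\beta$ costs no information about $\vartheta$.

### 2.3. Estimation of the Euclidean component

Let $\hat\beta$ be a maximizer of $L_n$, and let $\hat\vartheta$ be the corresponding vector of ratios.

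**Proposition 2.2.** *Under Conditions 2.1 and 2.2, $\hat\beta$ exists with probability tending to one, and the following hold.*

(i) *Under $\beta_0$, we have $\hat\beta-\beta_0=O_P(n^{-1/2})$ and*

$$r_n^{-1}(\hat\vartheta-\vartheta_0)=\mathcal I_n^{-1}S_n+o_P(1).$$

(ii) *For bounded $t_n,h_n$, the vector $r_n^{-1}\mathcal I_n^{1/2}(\hat\vartheta-\vartheta_n)$ is asymptotically standard normal under $P_{t_n,h_n}$.*

(iii) *Under $\beta_0$,*

$$2\Big[\log L_n(\hat\beta)-\sup_{\beta:\ \vartheta=\vartheta_0}\log L_n(\beta)\Big]\Rightarrow\chi^2_{d-1}.$$

Part (iii) gives confidence regions which require no estimate of $\mathcal I_n$. The next result shows that using the values of the responses cannot improve on $\hat\vartheta$ when $\Gamma$ is unrestricted.

**Proposition 2.3.** *Suppose that Conditions 2.1 and 2.2 hold. Let $\Phi\ge0$ be a bounded continuous loss function with convex symmetric sublevel sets, and let $\mathcal N$ be a standard normal vector. For any estimates $\tilde\vartheta$ based on $(T_i,Z_i)$, $i\le n$,*

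$$\lim_{K\to\infty}\liminf_{n\to\infty}\ \sup_{|h|\le K}\ \sup_\Gamma\ E_{\beta_n(0,h),\Gamma}\,\Phi\big(r_n^{-1}\mathcal I_n^{1/2}(\tilde\vartheta-\vartheta_n)\big)\ \ge\ E\Phi(\mathcal N).$$

*The supremum may be restricted to infinitely differentiable $\Gamma$. Equality holds for $\hat\vartheta$.*

These propositions are proved in Sections 7 and 8.

The rate $\sqrt n$ for the length of $\beta$ is also the best possible. Multiplying both $\beta$ and $\Gamma$ by $1+t/\sqrt n$ amounts to rescaling the errors, and this gives contiguous laws for the full data.

## 3. Examples

**Example 3.1.** Gamma frailty family with a negative parameter. Suppose that a failure time $T$ has conditional cumulative hazard

$$\eta^{-1}\log[1+\eta A(t)e^{\beta^Tz}],\qquad\eta<0,$$

where $A$ is an unknown increasing homeomorphism of the positive half-line. The support of $T$ given $z$ ends at the point where $|\eta|A(t)e^{\beta^Tz}=1$. With $\alpha=1/|\eta|$,

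$$-\log(|\eta|A(T))=\beta^TZ+\varepsilon,\qquad P(\varepsilon\le x)=(1-e^{-x})^\alpha.$$

This is model (1.1) for the response $-\log T$. Condition 2.1 holds for $-1\le\eta<-1/2$, and the rate is $n^{(6|\eta|-1)/(4|\eta|+2)}$. At $\eta=-1$ the core distribution is uniform. The rate $n$, noted in [5] for known $A$, is then replaced by $n^{5/6}$.

**Example 3.2.** One-sided errors. Condition 2.1 holds with $\alpha=1$ for the exponential, half-normal and half-logistic densities. It also holds for gamma densities with shape in $[1,2)$. For instance, shape $3/2$ gives the rate $n^{9/14}$, against $n^{2/3}$ when $\Gamma$ is known. In all cases (2.1) is evaluated by $n$ successive one-dimensional integrations.

**Example 3.3.** Covariates. If $Z$ is uniform on an ellipsoid, then $m$ is affine and Condition 2.2 holds whenever $\beta_{01}\ne0$. The estimate $\hat\beta$ does not use the covariate distribution.

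## 4. Discussion

The propositions give the rate, the form of the limit experiment and an efficient estimate. They do not identify the limit of $\mathcal I_n$. We expect it to be the information in a filtering problem for a Brownian path above Poisson obstacles, but we have not proved that $\mathcal I_n$ converges.

The error density is assumed known and the data are uncensored. Unbounded densities ($\alpha<1$) and the borderline case $\alpha=2$ are not covered. Finally, the bound of Proposition 2.3 allows all transformations. It does not exclude faster rates under quantitative smoothness restrictions on $\Gamma$.

## 5. Some auxiliary results

### 5.1. Notation

Throughout, $t=t_n$ and $h=h_n$ are bounded and $n$ is large. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $n$. Extend $m$ to the line as a bounded Lipschitz function, and set $\tilde\xi_i=\xi_i-m(V_i)$.

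Put $\delta=n^{-2/(2+\alpha)}$ and $\Delta=n\delta^2$. Then

$$n\Delta\delta^\alpha=1,\qquad r_n^2=\delta^2\Delta,\qquad nr_n^2\delta^{\alpha-2}=1,\qquad nr_n^2=\Delta^2\to0. \tag{5.1}$$

Under $\beta_n(t,h)$, the ranks are those of

$$V_i+b^T\xi_i+\varepsilon_i,\qquad b=\sigma r_nh,\qquad\sigma=(1+t/\sqrt n)^{-1},$$

where $\varepsilon_i$ now has density $f(x/\sigma)/\sigma$. Let $P^\sigma$ denote the law with $b=0$, under which the latent responses are $W_i=V_i+\varepsilon_i$. Write $P=P^1$.

Condition 2.1 gives exponential tails and $|f'/f|(x)\lesssim x^{-1}+1+x$. The scale family is therefore differentiable in quadratic mean, and $P^\sigma$ and $P$ are mutually contiguous.

Let $F$ and $H$ be the distribution functions of $\varepsilon$ and $W$ under $P$. We have $F(x)\asymp x^\alpha$ on $(0,1]$. The density of $H$ is bounded, and it is continuous and positive on $(v_-,\infty)$. Splitting the integral at $x=2|y|$ gives

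$$\int\big(\sqrt f(x+y)-\sqrt f(x)\big)^2dx\lesssim|y|^\alpha,\qquad|y|\le1. \tag{5.2}$$

Let $\mathcal R$ be the $\sigma$-field generated by the ranks and the covariates.

### 5.2. Levels and pins

We attach to each subject a random label which records the order of magnitude of its error. Define the integer $\kappa$ by $2^\kappa\le\Delta^{-1/3}<2^{\kappa+1}$, and put

$$\delta_k=2^{-k}\delta,\qquad\Delta_k=n\delta_k^2=4^{-k}\Delta,\qquad0\le k\le\kappa.$$

Then

$$e_n:=r_n/\delta_\kappa\to0,\qquad\Delta_\kappa/\delta_\kappa=n\delta_\kappa\to\infty. \tag{5.3}$$

Choose a nonincreasing function $\chi$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$, such that $\chi^{1/4}$ and $(1-\chi)^{1/4}$ are smooth. The functions

$$\omega_{-1}(x)=1-\chi(x/\delta),\qquad\omega_\kappa(x)=\chi(x/\delta_\kappa),$$

$$\omega_k(x)=\chi(x/\delta_k)-\chi(x/\delta_{k+1}),\qquad0\le k<\kappa,$$

sum to one. Independently for each subject, draw a *level* $K_i$ with $P(K_i=k|Z_i,\varepsilon_i)=\omega_k(\varepsilon_i)$.

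Subjects of level $-1$ are called *regular*, and the others *near*. A near subject of level $k$ has $\varepsilon_i\le2\delta_k$. Hence $P(K_i\ge k)\lesssim\delta_k^\alpha$ for $k\ge0$.

Let $f_k\propto\omega_kf$ be the density of the error given level $k$. Put $g_k=f_k'/f_k$ for $k<\kappa$, and $g_\kappa=0$. Set $J_{-1}=\delta^{\alpha-2}$, and $J_k=\delta_k^{-2}$ for $k\ge0$. Direct differentiation shows that, uniformly in $k<\kappa$,

$$\int g_k^2f_k\lesssim J_k,\qquad\int g_k^4f_k+\int[(\sqrt{f_k})'']^2\lesssim\frac{J_k}{\delta_{k\vee0}^2},\qquad\int x^2g_k^2f_k\lesssim1. \tag{5.4}$$

We abbreviate $g_{K_l}(\varepsilon_l)$ to $g^{l}$.

Let $\mathcal A$ be generated by all the levels and by the covariates of the near subjects. Given $\mathcal A$, the subjects are independent. The covariates of the regular subjects keep their original law.

For a near subject $i$, let $j_i$ be the smallest $j\in\{0,\ldots,\kappa\}$ such that no other subject $l$ satisfies

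$$K_l\ge j,\qquad|V_l-V_i|\le2\Delta_j.$$

Put $j_i=\kappa+1$ if there is no such $j$. We call $i$ a *pin* if $j_i\le K_i$.

Fix a smooth function $0\le\lambda\le1$, equal to 1 on $[-1/2,1/2]$ and to 0 off $(-1,1)$. For each pin, put

$$G_i(w)=\lambda\big((w-V_i)/\Delta_{j_i}\big).$$

Finally, let $M_i$ be the number of near subjects $l$, including $i$, with $|V_l-V_i|\le2\Delta$.

**Lemma 5.1.**

(i) *The functions $G_i$ have disjoint supports, and $G_i=1$ on the range of possible values of $W_i$ given $\mathcal A$. Another subject can fall in the support of $G_i$ only if it is not a pin and its level is below $j_i$.*

(ii) *With probability tending to one, every subject of level $\kappa$ is a pin.*

(iii) *For an interval $I$ of length $\Delta$, let $Y_I=\sum M_i4^{j_i}$, the sum being over near subjects with $V_i\in I$. Then $\|Y_I\|_{4/3}\lesssim1$, uniformly in $I$.*

*Proof.* Let $i,l$ be distinct pins with $j_i\le j_l$. Then $K_l\ge j_i$, so

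$$|V_l-V_i|>2\Delta_{j_i}\ge\Delta_{j_i}+\Delta_{j_l}.$$

Thus the supports are disjoint. By (5.3), any subject of level at least $j_i$ has an error at most $2\delta_{j_i}\le\Delta_{j_i}/2$. This gives the rest of (i).

For (ii), the expected number of pairs of subjects of level $\kappa$ within distance $2\Delta_\kappa$ is

$$\lesssim(n\delta_\kappa^\alpha)^2\Delta_\kappa=\Delta^{-1}2^{-\kappa(2\alpha+2)}\lesssim\Delta^{1/3}.$$

For (iii), let $j^*$ be the largest $j_i$ appearing in the sum. A union bound gives

$$P(j^*>j)\lesssim(n\Delta\delta^\alpha)(n\Delta_j\delta_j^\alpha)=2^{-j(2+\alpha)}\le2^{-3j}.$$

Hence $4^{j^*}$ has bounded moments of every order below $3/2$. We have $Y_I\le M^24^{j^*}$, where $M$ counts the near subjects with $V_l$ within $2\Delta$ of $I$. This count is binomial with bounded mean, so Hölder's inequality applies. $\square$

### 5.3. A change of scale that preserves the ranks

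Define

$$\psi_i=\begin{cases}-r_ng^{i},&\text{if } i\text{ is not a pin},\\[1mm] r_n\sum_{l\ne i}\{G_i(W_l)g^{l}+G_i'(W_l)\},&\text{if } i\text{ is a pin}.\end{cases} \tag{5.5}$$

The vector $\psi=(\psi_i)$ does not involve the $\xi_i$. Moreover, $\psi_i$ is determined by the triples $(V_l,W_l,K_l)$ with $|W_l-W_i|\le3\Delta$.

We use Le Cam's expansion in the following form; see the proof of [23, Theorem 7.2]. Suppose that probability measures $P_l,Q_l$ satisfy

$$\sqrt{dQ_l}=(1+\zeta_l/2)\sqrt{dP_l}+R_l,\qquad P_l\zeta_l=0.$$

Assume that $a=\sum P_l\zeta_l^2$ is bounded and that $\sum(P_l\zeta_l^4+\|R_l\|^2)\to0$. Let $\Lambda$ be the likelihood ratio of $\prod Q_l$ to $\prod P_l$. Then, under $\prod P_l$, the sum $\sum\zeta_l$ is asymptotically $N(0,a)$ and

$$\log\Lambda=\sum\zeta_l-a/2+o_P(1).$$

In addition, $\Lambda$ is uniformly integrable and its mean tends to one.

**Lemma 5.2.** *Under $P^\sigma$, there are uniformly integrable variables $\Lambda_n\ge0$ and $\mathcal A$-measurable variables $a_n=O_P(1)$ such that*

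$$e^{\ell_n(t,h)-\ell_n(t,0)}=E^\sigma[\Lambda_n|\mathcal R]+o_P(1), \tag{5.6}$$

$$\log\Lambda_n=\sum_i\psi_ih^T\tilde\xi_i-a_n/2+o_P(1). \tag{5.7}$$

*Given $\mathcal A$, the sum in (5.7) is asymptotically $N(0,a_n)$, in probability.*

*Proof.* Take first $\sigma=1$. Put

$$G(w)=m(w)+\sum_{\text{pins}}G_i(w)\{\xi_i-m(w)\},\qquad\tau(w)=w+b^TG(w).$$

The function $G$ is bounded and $\mathcal A$-measurable. Since $|b^TG'|\lesssim r_n/\Delta_\kappa\le e_n$, the map $\tau$ is increasing.

Under the alternative, replace each latent response $V_i+b^T\xi_i+\varepsilon_i$ by its image under $\tau^{-1}$. This leaves the ranks unchanged. Let $Q$ be the resulting law of $(Z_i,K_i,W_i)_{i\le n}$. It agrees with $P$ on $\mathcal A$, and it is a product measure given $\mathcal A$.

For a pin, $\tau(V_i+\varepsilon_i)=V_i+b^T\xi_i+\varepsilon_i$. Its conditional law is therefore the same under $Q$ and $P$.

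For any other subject $l$, of level $k$, the density of $W_l$ given $Z_l$ and $\mathcal A$ under $Q$ is

$$f_k(x+y)(1+q),\qquad x=w-V_l,\quad y=b^T\{G(w)-\xi_l\},\quad q=b^TG'(w).$$

By Lemma 5.1(ii) we may assume $k<\kappa$. Set

$$\zeta_l=b^T\{(G(W_l)-\xi_l)g^{l}+G'(W_l)\},\qquad c_l=r_n^2\{J_k+E[|G'(W_l)|^2\,|\mathcal A]\}.$$

Integration by parts gives $E[\zeta_l|\mathcal A]=0$. The remainder in Le Cam's expansion is

$$\begin{aligned}R_l={}&\sqrt{1+q}\,\{\sqrt{f_k}(x+y)-\sqrt{f_k}(x)-y(\sqrt{f_k})'(x)\}\\&+(\sqrt{1+q}-1)\,y(\sqrt{f_k})'(x)+(\sqrt{1+q}-1-q/2)\sqrt{f_k}(x).\end{aligned}$$

The expression in braces is at most $Cr_n\int_{|z|\le Cr_n}|(\sqrt{f_k})''(x+z)|\,dz$ in absolute value. Minkowski's inequality and (5.4) now give

$$E[\zeta_l^2|\mathcal A]\lesssim c_l,\qquad E[\zeta_l^4|\mathcal A]+\|R_l\|^2\lesssim e_n^2c_l.$$

We next bound $\sum c_l$, dividing its terms into three groups.

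- The terms $r_n^2J_{-1}$ sum to at most 1, by (5.1).
- A near subject which is not a pin has $r_n^2J_k\le\Delta4^{j_l}$.
- The Lipschitz part of $G$ contributes $O(nr_n^2)$. The latent response of a regular subject has a bounded density, so a pin $i$ contributes $\lesssim r_n^2(n/\Delta_{j_i}+M_i/\Delta_{j_i}^2)\lesssim\Delta M_i4^{j_i}$.

Cover $[v_-,v_+]$ by $O(1/\Delta)$ intervals $I$ of length $\Delta$. By Lemma 5.1(iii),

$$\sum_lc_l\lesssim1+\Delta\sum_IY_I=O_P(1).$$

Le Cam's expansion therefore applies conditionally on $\mathcal A$, with $\Lambda_n$ the likelihood ratio of $Q$ to $P$. The rank likelihood ratio exceeds $E[\Lambda_n|\mathcal R]$ by a nonnegative variable with mean at most $1-E\Lambda_n\to0$. This proves (5.6).

To identify the linear term, write

$$G=G^\circ+\sum_{\text{pins}}G_i\tilde\xi_i,\qquad G^\circ=m+\sum_{\text{pins}}G_i\{m(V_i)-m\}.$$

Then

$$\sum_l\zeta_l=\sum_i\psi_ih^T\tilde\xi_i+\sum_{l\text{ not a pin}}b^T\{(G^\circ(W_l)-m(V_l))g^{l}+(G^\circ)'(W_l)\}.$$

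We have $|(G^\circ)'|\lesssim1$ and $|G^\circ(W_l)-m(V_l)|\lesssim\varepsilon_l+\Delta$. The last sum is conditionally centered, and by (5.4) its conditional variance is $\lesssim nr_n^2+\Delta^2\sum c_l=o_P(1)$. This proves (5.7).

For general $\sigma$, draw the levels with the same functions $\omega_k$. All the preceding bounds hold uniformly in $\sigma$. The power $x^{\alpha-1}$ is unaffected by rescaling, so $g^l$ changes only by $O(n^{-1/2}(1+\varepsilon_l))$. The linear term therefore changes by $O_P(r_n\sqrt n)=o_P(1)$. Replacing $b/r_n=\sigma h$ by $h$ is also negligible. $\square$

For an interval $J$, put $A(J)=\sum_i\psi_i^2\,1(W_i\in J)$.

**Lemma 5.3.** *Under $P$, for every fixed interval $J$,*

$$\|A(J)\|_{4/3}\le C\,|J\cap[v_-,v_+]|+o(1),$$

*where $C$ does not depend on $J$. Consequently $E\max_i\psi_i^2\to0$.*

*Proof.* The regular subjects contribute a sum of iid terms, with variance $\lesssim nr_n^4\delta^{\alpha-4}=\Delta$. Fix $\gamma>0$. Errors exceeding $\gamma$ contribute $O(nr_n^2)$ to its mean. The other errors contribute $\lesssim|J\cap[v_-,v_+]|+\gamma$, by (5.1) and (5.4).

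For a near subject we claim that

$$E[\psi_i^4|\mathcal A]\lesssim(\Delta M_i4^{j_i})^2. \tag{5.8}$$

If $i$ is not a pin, this follows from (5.4). If $i$ is a pin, write $j=j_i$. Given $\mathcal A$, the variable $\psi_i/r_n$ is a sum of independent centered terms. For the regular subjects, the sums of their second and fourth moments are bounded by constant multiples of

$$n(\Delta_j\delta^{\alpha-2}+\Delta_j^{-1})\lesssim\delta_j^{-2},\qquad n(\Delta_j\delta^{\alpha-4}+\Delta_j^{-3})\lesssim\delta_j^{-4},$$

respectively. At most $M_i$ near subjects contribute, and all have level below $j$. Each has second moment $\lesssim\delta_j^{-2}$ and fourth moment $\lesssim\delta_j^{-4}$. This proves (5.8).

By (5.8) and Lemma 5.1(iii), the near subjects with $V_i$ in an interval of length $\Delta$ contribute $O(\Delta)$ in $L_{4/3}$ norm. Summing over such intervals gives the first assertion.

Finally, split the line into $B$ intervals $J$, each containing an equal part of $[v_-,v_+]$. Then

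$$E\max_i|\psi_i|^{8/3}\le\sum_JEA(J)^{4/3}\le CB^{-1/3}+o(1).$$

Let $B\to\infty$. $\square$

### 5.4. Two reconstructions of the latent responses

We work under $P$, and number the subjects in the order of their ranks. The conditional density of $(W_{(k)},K_{(k)})_{k\le n}$ given $\mathcal R$ is proportional to

$$1(w_1<\cdots<w_n)\prod_k(\omega_{K_{(k)}}f)(w_k-V_{(k)}). \tag{5.9}$$

It does not involve the $\xi_i$.

Let $(W',K')$ be a second draw from (5.9), conditionally independent of $(W,K)$ given $\mathcal R$. Primes on subject-level variables such as $\varepsilon_i'$ and $\psi_i'$ refer to this draw. Jointly with $\mathcal R$, each draw has the law of the original sample. In particular,

$$\max_k|H(W_{(k)})-k/n|+\max_k|H(W'_{(k)})-k/n|=o_P(1). \tag{5.10}$$

Call $k$ a *meeting index* if

$$\max(W_{(k)},W'_{(k)})<\min(W_{(k+1)},W'_{(k+1)}).$$

If $W_{(k)}-W'_{(k)}$ changes sign between $k$ and $k+1$, then $k$ is a meeting index.

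**Lemma 5.4.** *Let $I$ be a nonempty open subinterval of $(v_-,v_+)$. With probability tending to one, there is a meeting index $k$ with $k/n\in H(I)$.*

*Proof.* We first show that the ranks cannot detect a change of order $o(\delta)$ in one error.

Condition on $Z_1$, and let $0<x=o(\delta)$. Let $D$ be the triangular function of height $x$, centered at $V_1$, with half-width $x^{1-\alpha/2}$. Put $\tau(w)=w+D(w)$. The vectors

$$(V_1+x,W_2,\ldots,W_n)\quad\text{and}\quad(V_1,\tau^{-1}W_2,\ldots,\tau^{-1}W_n)$$

have the same ranks. Integrating first over $V_l$ and using (5.2), we find that the squared Hellinger distance between the laws of $(Z_l,\tau^{-1}W_l)$ and $(Z_l,W_l)$ is

$$\lesssim\int\{(D')^2+|D|^\alpha\}\,dw\lesssim x^{1+\alpha/2}=o(1/n).$$

So, for any $y_n=o(\delta)$, the laws of the ranks and covariates given $\varepsilon_1=x$ are within $o(1)$ of one another in total variation, uniformly over $0\le x\le y_n$.

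Fix $a>0$ and let $x_n=an^{-1/\alpha}$. Since $\alpha<2$, we can choose $y_n$ with $x_n\ll y_n\ll\delta$. Put $\pi=P(\varepsilon_1\le x_n|\mathcal R)$. Then

$$E[\pi|\varepsilon_1\le x_n]=E[\pi|\varepsilon_1\le y_n]+o(1)\le\frac{F(x_n)}{F(y_n)}+o(1)\to0.$$

Since $nF(x_n)$ is bounded, it follows that

$$\sum_iP(\varepsilon_i\le x_n,\ \varepsilon_i'\le x_n)=nF(x_n)\,E[\pi|\varepsilon_1\le x_n]\to0.$$

Take a nondegenerate compact interval $I_1\subset I$. With probability at least $1-\exp(-ca^\alpha)$, for some $c>0$, there is a subject with $V_i\in I_1$ and $\varepsilon_i\le x_n$. By the last display, $W_i<W_i'$ for this subject, except with probability $o(1)$. By symmetry, there is likewise a subject with $V_l\in I_1$, $\varepsilon_l'\le x_n$ and $W_l>W_l'$.

By (5.10), both subjects have ranks in $nH(I)$. The difference of the two draws changes sign between these ranks. Let $n\to\infty$ and then $a\to\infty$. $\square$

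Fix points $w_1<\cdots<w_{B-1}$ in $(v_-,v_+)$ and a number $\gamma>0$. Let $N=(N_j)$, where $N_j=\#\{i:W_i\le w_j\}$. Let $X$ consist of the pairs $(W_{(k)},K_{(k)})$ for which $|k/n-H(w_j)|>\gamma$ for all $j$.

**Lemma 5.5.** *In total variation,*

$$E\,\big\|\mathcal L(X|\mathcal R,N)-\mathcal L(X|\mathcal R)\big\|\to0.$$

*Proof.* On each side of each $w_j$, choose an open subinterval of $(v_-,v_+)$ at positive distance from $w_j$. Take these intervals close enough to $w_j$ that $|H-H(w_j)|<\gamma$ on them, and that the pairs belonging to different $j$ do not overlap or interlace.

Suppose that each corresponding range of ranks contains a meeting index. Let $k_j^-$ and $k_j^+$ be the first such indices in the two ranges belonging to $w_j$. Exchange the two draws, including their levels, on every set $k_j^-<k\le k_j^+$. If some range contains no meeting index, do nothing.

The exchange preserves the ordering of each draw and the set of meeting indices. It also preserves the product of the two densities (5.9). It is thus a measure preserving involution. The first member $(W'',K'')$ of the new pair therefore has conditional law (5.9).

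Its $X$ is that of $(W,K)$. By Lemma 5.4 and (5.10), its $N$ is that of $W'$ with probability tending to one. These two variables are conditionally independent given $\mathcal R$, which proves the lemma. $\square$

## 6. Proof of Proposition 2.1

Let $\mathcal V$ be generated by the ranks and $V_1,\ldots,V_n$. For vectors $a,a'\in R^n$, put

$$\langle a,a'\rangle=\sum_ia_ia_i'\,\Sigma(V_i).$$

With expectations taken under $P$, define

$$\bar\psi_i=E[\psi_i|\mathcal V],\qquad S_n=\sum_i\bar\psi_i\tilde\xi_i,\qquad\mathcal I_n=E\langle\bar\psi,\bar\psi\rangle=E\langle\psi,\psi'\rangle. \tag{6.1}$$

Also set $\mathcal J_n=E\langle\psi,\psi\rangle$. Both $\mathcal I_n$ and $\mathcal J_n$ are bounded, by Lemma 5.3.

### 6.1. A law of large numbers

**Lemma 6.1.** *Under $P$, each of*

$$\langle\psi,\psi\rangle-\mathcal J_n,\qquad\langle\psi,\psi'\rangle-\mathcal I_n,\qquad\langle\psi,\bar\psi\rangle-\mathcal I_n,\qquad\langle\bar\psi,\bar\psi\rangle-\mathcal I_n$$

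*tends to zero in $L_1$.*

*Proof.* The last two expressions are conditional expectations of the second. We treat one entry $q$ of $\langle\psi,\psi'\rangle$. The argument for $\langle\psi,\psi\rangle$ is the same, without the resampling step below.

By Lemma 5.3, $q$ is bounded in $L_{4/3}$. It is therefore enough to approximate $q$ in probability by constants.

Put $w_j=v_-+j(v_+-v_-)/B$, and consider the blocks $\mathcal B_j=(w_{j-1},w_j]$ for $1\le j<B$. For a small $\gamma_1>0$, let $q_j$ be the part of $q$ contributed by subjects with

$$W_i\in[w_{j-1}+\gamma_1,\ w_j-\gamma_1].$$

Lemma 5.3 and the Cauchy–Schwarz inequality give

$$E\Big|q-\sum_jq_j\Big|\le C(B\gamma_1+B^{-1})^{1/2}+o(1). \tag{6.2}$$

By (5.10), with probability tending to one we have $|q_j|\le C\{A(\mathcal B_j)+A'(\mathcal B_j)\}$ for all $j$, where $A'$ is computed from the second draw. Let $\tilde q_j$ be $q_j$ truncated at $\pm M/B$. On this event, Lemma 5.3 shows that $\sum_j|q_j-\tilde q_j|$ is bounded by a variable with mean at most

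$$CM^{-1/3}+o(1). \tag{6.3}$$

Choose $\gamma$ in Lemma 5.5 sufficiently small relative to $\gamma_1$. Each $\psi_i'$ depends only on points within distance $3\Delta$. By (5.10), with probability tending to one the $q_j$ therefore depend on the second draw only through its $X$.

Lemma 5.5 now allows us to replace the second draw by a draw from the conditional law given $\mathcal R$ and the counts $N$ of the first draw. This changes the joint law of the $\tilde q_j$ by $o(1)$ in total variation.

By (5.9), the new draw resamples each block separately. Its kernel in a block depends only on the ordered $V$'s in that block. Except on an event of probability $o(1)$, each $\tilde q_j$ is thus a function of the original points in $\mathcal B_j$ and of a separate independent random variable. We may take these functions to be bounded by $M/B$.

Two blocks have total probability $O(1/B)$. The total variation distance between a binomial law with success probability $\pi$ and the Poisson law with the same mean is at most $\pi$ [2]. Hence the points in two blocks are within $O(1/B)$ of two independent Poisson processes. The corresponding functions have covariance $O(M^2/B^3)$, and the sum of all the functions has variance $O(M^2/B)$.

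Combine this with (6.2) and (6.3). Choose first $M$ large, then $B$ large, then $\gamma_1$ small, and let $n\to\infty$. $\square$

### 6.2. Part (i)

The upper bound has already been noted. By Condition 2.2(iii) and symmetry, it remains to prove

$$E[\bar\psi_1^2\,1(V_1\in I_0)]\gtrsim1/n. \tag{6.4}$$

We do this by correlating $\psi_1$ with a rank statistic which detects that subject 1 is close to its boundary.

Condition on $V_1=v\in I_0$. All bounds below are uniform in $v$. Let $H_n$ be the empirical distribution function of $W_2,\ldots,W_n$. For a constant $C_0$ to be chosen, define

$$\rho=\min\{H_n(W_l)-H(V_l)+H(v):\ l\ge2,\ V_l\in[v,v+\Delta]\}+C_0\delta,$$

$$Y=\inf\{y:H_n(y)\ge\rho\}.$$

An empty minimum or infimum is $+\infty$. The indicator $U=1(V_1\in I_0,\ W_1<Y)$ is $\mathcal V$-measurable, because $W_1<Y$ is equivalent to $H_n(W_1)<\rho$.

Put

$$\Omega=\sup_{0\le x\le2\Delta}|(H_n-H)(v+x)-(H_n-H)(v)|,$$

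$$\varepsilon_*=\min\{\varepsilon_l:l\ge2,\ V_l\in[v,v+\Delta]\}.$$

The usual maximal inequality for an empirical distribution function gives $E\Omega^2\lesssim\Delta/n=\delta^2$. By (5.1), $P(\varepsilon_*>x)\le\exp\{-c(x/\delta)^\alpha\}$ for $x\le1$.

Since $W_l\ge V_l$, we always have

$$\rho-H_n(v)\ge C_0\delta-\Omega.$$

If $\varepsilon_*\le\Delta$, we also have

$$\rho-H_n(v)\le C\varepsilon_*+\Omega+C_0\delta.$$

Finally, for $0\le x\le2\Delta$,

$$cx-\Omega\le H_n(v+x)-H_n(v)\le Cx+\Omega.$$

Choose $C_0$ large. These inequalities then yield

$$P(Y-v>2\delta)\ge\tfrac34,\qquad P(Y-v>x)\lesssim(\delta/x)^2\quad(\delta\le x\le\Delta).$$

Note that $(\delta/\Delta)^2=\delta^\alpha$ and $\alpha<2$. Also, $Y-v$ lies between $2\delta$ and a fixed multiple of $\delta$ with probability at least $1/2$. We conclude that

$$EF(Y-v)\lesssim\delta^\alpha,\qquad E(\omega_{-1}f)(Y-v)\gtrsim\delta^{\alpha-1}. \tag{6.5}$$

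Now consider shifting $W_1$ alone by a small number $s$, conditionally on $\mathcal A$.

If subject 1 is not a pin and $K_1<\kappa$, this perturbation has score $\psi_1/r_n$. If it is a pin, apply the inverse of $w\mapsto w+sG_1(w)$ to all the responses, as in Lemma 5.2. This gives a family with the same rank distributions. It is differentiable in quadratic mean, again with score $\psi_1/r_n$.

In both cases $Y$ does not involve $W_1$, and so

$$E[\psi_1U|\mathcal A]=-r_nE[1(V_1\in I_0)f_{K_1}(Y-V_1)|\mathcal A].$$

In the remaining case $\psi_1=0$. Keeping only the contribution of $K_1=-1$ and using (6.5), we obtain

$$-E\bar\psi_1U=-E\psi_1U\gtrsim r_n\delta^{\alpha-1},\qquad EU^2\lesssim\delta^\alpha.$$

By the Cauchy–Schwarz inequality, the left side of (6.4) is $\gtrsim r_n^2\delta^{\alpha-2}=1/n$.

### 6.3. Parts (ii) and (iii)

We first transfer Lemma 6.1 to $P^\sigma$, keeping the definitions (5.5) and (6.1). Let $\Lambda^\sigma=dP^\sigma/dP$. The law of the sample with two conditional draws under $P^\sigma$ has density

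$$\frac{\Lambda^\sigma(W)\,\Lambda^\sigma(W')}{E[\Lambda^\sigma|\mathcal R]}$$

with respect to the corresponding law under $P$. Under the former law, both factors in the numerator are tight by contiguity. The reciprocal of the denominator has mean at most one. Thus the former law is contiguous to the latter.

The four limits in Lemma 6.1 consequently hold in probability under $P^\sigma$. By Lemma 5.3 and contiguity, we also have $\max_i(|\psi_i|+|\bar\psi_i|)=o_P(1)$.

Given the $V_i$, the vectors $\tilde\xi_i$ are bounded, centered and independent. They are also independent of the latent responses and levels. Lindeberg's theorem, applied conditionally on $\mathcal V$, now proves (ii).

Write $\langle a,a'\rangle_h=h^T\langle a,a'\rangle h$. Conditioning on $(V,W,K)$ shows in the same way that the sum in (5.7) is asymptotically $N(0,h^T\mathcal J_nh)$. Comparing characteristic functions with those in Lemma 5.2 gives

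$$E^\sigma e^{-ya_n}-e^{-yh^T\mathcal J_nh}\to0,\qquad y>0.$$

The cases $y=1$ and $y=2$ imply $a_n=h^T\mathcal J_nh+o_P(1)$. Hence

$$\Lambda_n=\mathcal E(\psi)+o_P(1),\qquad\mathcal E(a)=\exp\Big\{\sum_ia_ih^T\tilde\xi_i-\tfrac12\langle a,a\rangle_h\Big\}. \tag{6.6}$$

Choose a constant $C_1$ and a sequence $\gamma_n\to0$ such that, with probability tending to one, both $\psi$ and $\bar\psi$ belong to

$$\mathcal C_n=\{a:\ \max_i|a_i|\le\gamma_n,\ \langle a,a\rangle_h\le C_1\}.$$

Let $E_\xi$ denote integration over the $\xi_i$ given the $V_i$. Expanding the cumulant generating functions of the bounded variables $h^T\tilde\xi_i$ gives, uniformly for $a,a'\in\mathcal C_n$,

$$E_\xi\,\mathcal E(a)\mathcal E(a')=\exp\{\langle a,a'\rangle_h+O(\gamma_n)\}. \tag{6.7}$$

In particular, $1(\psi\in\mathcal C_n)\mathcal E(\psi)$ is bounded in $L_2$. By (6.6) and the uniform integrability of $\Lambda_n$, its difference from $\Lambda_n$ tends to zero in $L_1$.

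Let $E_*$ denote integration over the conditional draws given $\mathcal R$, under $P^\sigma$. The law of these draws does not depend on the $\xi_i$. On the event $\bar\psi\in\mathcal C_n$, formula (6.7) therefore gives

$$\begin{aligned}E_\xi\big\{E_*[1(\psi\in\mathcal C_n)\mathcal E(\psi)]-\mathcal E(\bar\psi)\big\}^2={}&E_*\big[1(\psi,\psi'\in\mathcal C_n)e^{\langle\psi,\psi'\rangle_h}\big]\\&-2E_*\big[1(\psi\in\mathcal C_n)e^{\langle\psi,\bar\psi\rangle_h}\big]\\&+e^{\langle\bar\psi,\bar\psi\rangle_h}+O(\gamma_n).\end{aligned}$$

The three exponents are bounded by $C_1$ on these events, and each equals $h^T\mathcal I_nh+o_P(1)$. The right side thus tends to zero in probability. By (5.6),

$$e^{\ell_n(t,h)-\ell_n(t,0)}=\mathcal E(\bar\psi)+o_P(1)=\exp\{h^TS_n-\tfrac12h^T\mathcal I_nh\}+o_P(1).$$

The exponent is tight, so we may take logarithms. This is the expansion in (iii).

Le Cam's first lemma gives mutual contiguity of $P_{t,h}$ and $P_{t,0}$. Mutual contiguity of $P_{t,0}$ and $P_{0,0}$ follows from that of $P^\sigma$ and $P$. $\square$

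## 7. Proof of Proposition 2.2

We begin with the length of $\beta$. Consider the rank statistic

$$\hat\tau=\binom n2^{-1}\sum_{i<l}\mathrm{sign}(V_i-V_l)\,\mathrm{sign}(T_i-T_l).$$

Its variance is $O(1/n)$. Under $P_{t,0}$ its mean is

$$E\big[2F_2\big((1+t/\sqrt n)|V_1-V_2|\big)-1\big],$$

where $F_2$ is the distribution function of the difference of two errors with density $f$. Since $F_2$ has a bounded, continuous and positive density, this mean has a positive derivative in $t/\sqrt n$ at zero.

Fix $K>1$ and let $t=\pm K$. For large $n$, Chebyshev's inequality gives events $E_n\in\mathcal R$ with

$$P_{0,0}(E_n^c)+P_{t,0}(E_n)\le C/K^2,$$

where $C$ does not depend on $K$. It follows that

$$P_{0,0}\{\ell_n(\pm K,0)>-\log K\}\le P_{0,0}(E_n^c)+KP_{\pm K,0}(E_n)\le C'/K. \tag{7.1}$$

Put $Q_n(h)=h^TS_n-\frac12h^T\mathcal I_nh$. Both $\ell_n(t,h)$ and $\ell_n(t,0)+Q_n(h)$ are concave in $(t,h)$. By Proposition 2.1, they are $O_P(1)$ at each point and their difference tends to zero in probability.

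Pointwise bounded concave functions are uniformly Lipschitz on compact sets. Hence, uniformly on compact sets,

$$\ell_n(t,h)=\ell_n(t,0)+Q_n(h)+o_P(1). \tag{7.2}$$

This step and the next follow the convexity method of Hjort and Pollard [11].

Let $h^*=\mathcal I_n^{-1}S_n$, and let $t^*$ maximize $\ell_n(t,0)$ on $[-K,K]$. Then $\ell_n(t^*,0)\ge0$. For $\gamma>0$, consider the convex set

$$\{(t,h):\ |t|\le K,\ |h-h^*|\le\gamma\}.$$

By (7.1) and (7.2), with probability at least $1-2C'/K-o(1)$, the value $\ell_n(t^*,h^*)$ exceeds all values on its boundary. Indeed, the deficit is at least $\log K-o_P(1)$ on the faces $|t|=K$, and at least $c\gamma^2-o_P(1)$ on the remaining face.

By concavity, a global maximizer then exists, and every maximizer lies in this set. Thus $\hat t=O_P(1)$ and $\hat h=h^*+o_P(1)$, which proves (i).

Part (ii) follows from (i), Proposition 2.1 and Le Cam's third lemma.

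Finally, the constraint $\vartheta=\vartheta_0$ is the constraint $h=0$. By (7.1) and (7.2), the statistic in (iii) equals

$$2Q_n(h^*)+o_P(1)=S_n^T\mathcal I_n^{-1}S_n+o_P(1).$$

It therefore has the stated limit. $\square$

## 8. Proof of Proposition 2.3

We reduce arbitrary estimates to rank estimates by choosing the transformation at random. The following fact is due to Gravin *et al.* [8]. We include a short proof.

**Lemma 8.1.** *For integers $0\le k\le M$ and $\gamma>0$, there are bounded random positive integers $y_1<\cdots<y_M$ such that the laws of all subvectors $(y_{j_1},\ldots,y_{j_k})$, $j_1<\cdots<j_k$, are within $\gamma$ of one another in total variation.*

*Proof.* For $k=0$ take $y_j=j$. Suppose that $y'$ has the property for $k-1$ and $\gamma/2$, and is bounded by the integer $N$.

Let $D\ge2$ be an integer. Given $y'$, draw independent variables $x_0$, uniform on $\{1,\ldots,D^{N+1}\}$, and $x_j$, uniform on $\{1,\ldots,D^{y_j'}\}$. Put $y_j=x_0+\cdots+x_j$.

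Conditionally on $y'$ and the remaining $x_j$, the vector

$$(y_{j_1},\ y_{j_2}-y_{j_1},\ \ldots,\ y_{j_k}-y_{j_{k-1}})$$

is a translate of $(x_0,x_{j_2},\ldots,x_{j_k})$. Each coordinate is translated by at most $2/D$ times its range. The two laws are therefore within $2k/D$ of each other.

The law of the second vector is obtained by applying a fixed kernel to $(y'_{j_2},\ldots,y'_{j_k})$. Taking $D\ge8k/\gamma$ completes the induction. $\square$

Fix $n$, a finite set $\mathcal H$ of local parameters, and $\gamma>0$. Choose disjoint compact intervals $C_1<\cdots<C_M$ such that, for every $h\in\mathcal H$, the latent responses $\beta_n(0,h)^TZ_i+\varepsilon_i$ fall in $n$ different intervals with probability at least $1-\gamma$. This is possible because their distributions are continuous.

Take $y$ from Lemma 8.1 with $k=n$. Let $U_1,\ldots,U_M$ be independent uniform variables on $(0,1)$, independent of $y$. On $C_j$ put

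$$\Gamma^{-1}(w)=2y_j+U_j+\gamma'(w-\min C_j).$$

For small $\gamma'>0$, this extends to a smooth increasing bijection of the line with positive derivative.

Condition on the covariates and on latent responses lying in different intervals. If $\gamma'$ is small enough, the order statistics of $T_1,\ldots,T_n$ then have a law within $2\gamma$ of one fixed law.

After averaging over $\Gamma$, the full data are therefore within $3\gamma$, in total variation, of data generated from the ranks and covariates by independent randomization. The same randomization serves for every $h\in\mathcal H$. Since $\Phi$ is bounded and $\gamma$ is arbitrary, the maximal risk of any estimate over $\mathcal H$ and $\Gamma$ is at least the minimax risk of randomized rank estimates over $\mathcal H$.

By Proposition 2.1, the rank experiments indexed by $\mathcal I_n^{1/2}h$ are locally asymptotically normal with identity information matrix. For such experiments, the Hájek–Le Cam theorem states that the supremum over finite parameter sets of the lower limit of the maximal risk is at least $E\Phi(\mathcal N)$; see [23, Theorem 8.11 and Chapter 9]. Since the eigenvalues of $\mathcal I_n$ are bounded away from zero, each such finite set corresponds to values of $h$ in a fixed ball. This proves the inequality.

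The risk of $\hat\vartheta$ does not depend on $\Gamma$. By Proposition 2.2(ii), it tends to $E\Phi(\mathcal N)$ uniformly over bounded $h$. $\square$
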